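\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\PSL}{\mathrm{PSL}}

\title{On finite generalized quadrangles with an automorphism group of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamberg, Popiel and Praeger conjectured that a point-primitive automorphism group of a finite thick generalized quadrangle is affine or almost simple. We settle the simple diagonal case of this conjecture, with no assumption on the order of the quadrangle or on the action on lines. More generally, we show that if a direct power $H^k$ of a finite group, $k\ge2$, is transitive on the points and a point stabilizer is the diagonal subgroup, then $H$ is an elementary abelian $2$-group or a Frobenius group. This excludes all four diagonal and holomorph types of primitive groups.

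\medskip
\noindent Keywords: generalized quadrangle; point-primitive; diagonal type; fixed substructure
\end{abstract}

\section{Introduction}

A finite \emph{generalized quadrangle} of \emph{order} $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, in which two points lie on at most one line and a point off a line is collinear with exactly one point of that line. It is \emph{thick} if $s,t\ge2$. Our reference for these geometries is \cite{PT}.

The classical quadrangles admit groups that are primitive on points and on lines. Bamberg et al.\ \cite{BGMRS} showed that any group with these two properties is almost simple. Feng and Lu \cite{FL} treated the socle $\PSL(2,q)$, and Burness, Feng and Lu \cite{BFL} recently classified the flag-transitive examples.

Much less is known if we only assume primitivity on points. By the O'Nan--Scott theorem, in the form given in \cite{Praeger}, a primitive group that is neither affine nor almost simple has one of six types: holomorph simple (HS), holomorph compound (HC), simple diagonal (SD), compound diagonal (CD), product action (PA) or twisted wreath (TW). Bamberg, Popiel and Praeger \cite{BPP} conjectured that none of the six occurs on the points of a finite thick generalized quadrangle. They had excluded HS and HC for line-transitive groups in \cite{BPP0}, and in \cite{BPP} they excluded HC in general and restricted the other types. Type HS was recently excluded by Di and Feng \cite{DF}. For type SD the socle is $T^k$ with $T$ simple, and \cite{DF} covers $k=2$. For every $k\ge3$, the results of \cite{BPP} leave open the sporadic and exceptional groups $T$, several alternating groups, and infinite families of classical groups of rank at most $8$. Our main result removes all of these.

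\begin{thm}\label{main}
Let $G$ be an automorphism group of a finite thick generalized quadrangle that is primitive, or merely quasiprimitive, on the points. Then $G$ does not have type SD. Nor does it have type CD, HS or HC.
\end{thm}

Types PA and TW of the conjecture are not settled here. Theorem \ref{main} is a special case of the following result, which is better suited to induction.

\begin{thm}\label{diag}
Let $H$ be a finite group and let $k\ge2$. Suppose that $H^k$ acts by automorphisms on a finite thick generalized quadrangle, transitively on the points, and that $\{(h,\ldots,h):h\in H\}$ is the stabilizer of a point. Then $H$ is an elementary abelian $2$-group, or $k\ge3$ and $H$ is a Frobenius group.
\end{thm}

Elementary abelian $2$-groups occur in the quadrangles $T_2^*(O)$ obtained from hyperovals. We do not know whether Frobenius groups occur.

The method comes from Feng and Lu \cite{FL}. They show that the centralizer of a suitable automorphism is transitive on its fixed substructure, and reach a contradiction from an abelian group acting transitively on a thick subquadrangle. In a diagonal action, such a centralizer acts on the fixed points again as a diagonal group, so their argument can be made inductive. In a minimal counterexample it forces the fixed substructures that contain lines to be grids, and the grids determine the structure of $H$. We use the odd order theorem and the Gorenstein--Walter theorem, but not the classification of finite simple groups.

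Section 2 collects preliminary results on quadrangles and groups. Section 3 develops the geometry of diagonal actions, and Section 4 contains the proofs of the two theorems.

\section{Preliminaries}

\subsection{Generalized quadrangles}

Throughout, $\cS$ is a finite thick generalized quadrangle of order $(s,t)$ with $v$ points. We write $\alpha\sim\beta$ if the points $\alpha,\beta$ are distinct and collinear. For an automorphism $g$, let $\mathrm{fix}(g)$ be its number of fixed points, and let $d(g)$ be the number of points $\beta$ with $\beta^g\sim\beta$.

A \emph{grid} has point set $I\times J$ with $|I|,|J|\ge2$. Its lines are the rows and the columns, which form its two \emph{reguli}. We use the following facts without comment. The fixed points of a group preserving both reguli form a set $I'\times J'$. An involution interchanging the reguli fixes exactly one point of each line. A group that preserves both reguli and is transitive on a set $I'\times J'$ is the product of the stabilizers of the two lines through any point of that set. We reserve the term \emph{dual grid} for the dual of a grid with $|I|,|J|\ge3$. Thus a dual grid is a complete bipartite graph whose edges are its lines.

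\begin{lemma}[{\cite[1.2.1, 1.2.3, 2.2.1, 2.4.1, 1.9.1]{PT}}]\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] We have $v=(s+1)(st+1)$ and $t\le s^2$. In particular, $v<(s+1)^4$.
\item[(ii)] If $\cS$ has a subquadrangle of order $(s',t')$, then $s=s'$ or $s\ge s't'$, and $t=t'$ or $t\ge s't'$.
\item[(iii)] Suppose that the fixed substructure of an automorphism is nonempty and has at least two points on each line and at least two lines on each point. Then it is a grid, the dual of a grid, or a thick subquadrangle.
\item[(iv)] (Benson) Every automorphism $g$ satisfies $(t+1)\,\mathrm{fix}(g)+d(g)\equiv st+1\pmod{s+t}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[De Winter and Thas \cite{DT}]\label{abelian}
If an abelian group is regular on the points of $\cS$, then it is an elementary abelian $2$-group and $(s,t)=(q-1,q+1)$, where $q\ge4$ is a power of $2$.
\end{lemma}

\begin{corollary}\label{sub}
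If $\cS$ has a proper thick subquadrangle of order $(q-1,q+1)$, then $s+1\ge q^2$.
\end{corollary}
\begin{proof}
If $s=q-1$, then $t\ne q+1$, so $t\ge s(s+2)>s^2$ by Lemma \ref{basic}(ii). This is impossible, so $s\ge q^2-1$.
\end{proof}

The next lemma uses a modular argument of a kind known from the theory of partial difference sets, cf.\ \cite{NS}. The one after it adapts a familiar parity argument for involutions that stabilize a hyperoval.

\begin{lemma}\label{modular}
Let $g$ be an automorphism of prime order $p$ with $\mathrm{fix}(g)=0$ and $d(g)\in\{0,v\}$. Then $p$ divides $s+t$.
\end{lemma}
\begin{proof}
Let $B$ be the adjacency matrix of the collinearity graph plus $(t+1)I$, and let $J$ be the all-one matrix. The eigenvalues of $B$ are $(s+1)(t+1)$ on the constant vectors, and $s+t$ and $0$ on their orthogonal complement. Hence
\[
\Pi_1=\frac1{s+t}\Bigl(B-\frac{t+1}{st+1}J\Bigr),\qquad \Pi_2=\frac1{s+t}\Bigl(B-\frac1{s+1}J\Bigr)
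\]
are idempotents commuting with $g$. Suppose that $p\nmid s+t$. Then $p$ does not divide both $s+1$ and $st+1$, so some $\Pi_j$ has its entries in $\mathbb Z_{(p)}$. The permutation module on the points is free over the local ring $\mathbb Z_{(p)}\langle g\rangle$. Therefore the image of $\Pi_j$ is also free, and $\mathrm{tr}(g\Pi_j)=0$. Since $\mathrm{tr}(gB)=d(g)$ and $\mathrm{tr}(gJ)=v$, we get $d(g)=(s+1)(t+1)$ or $d(g)=st+1$. Neither number is $0$ or $v$.
\end{proof}

\begin{lemma}\label{parity}
Suppose that $t\equiv1\pmod4$. Let $g,w$ be commuting involutory automorphisms such that $g$ fixes a point $\alpha$, while $w$ and $gw$ fix no point. Then $g$ fixes a line through $\alpha$.
\end{lemma}
\begin{proof}
The point $\alpha^w$ is fixed by $g$, so we may assume that it is not collinear with $\alpha$. The four-group $\langle g,w\rangle$ acts on the $t+1$ points collinear with both $\alpha$ and $\alpha^w$. As $4\nmid t+1$, one of its involutions fixes such a point $\gamma$. This involution must be $g$, and it fixes the line $\alpha\gamma$.
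\end{proof}

\subsection{Finite groups}

We use standard facts on coprime action, and Burnside's theorem that the normalizer of an abelian Sylow subgroup controls fusion in it \cite{Gor}. Recall also Frobenius' theorem. If $1<M<G$ and $M\cap M^g=1$ for all $g\notin M$, then $G=F\rtimes M$ is a Frobenius group. In this case $Z(G)=1$, the group $M$ acts semiregularly on $F\setminus\{1\}$, and every abelian subgroup of $M$ is cyclic.

\begin{lemma}[Gorenstein and Walter \cite{GW}]\label{GW}
Let $G$ be a finite group with dihedral Sylow $2$-subgroups, possibly of order $4$, and with no nontrivial normal subgroup of odd order. Then $G$ is a $2$-group, or $G\cong \mathrm A_7$, or $\PSL(2,q)\le G\le\mathrm{P\Gamma L}(2,q)$ with $q$ odd.
\end{lemma}

\begin{lemma}\label{product}
Let $A,B$ be subgroups of a finite group $G$, and let $Y\subseteq AB$ be a union of conjugacy classes of $G$. Then $\langle Y\rangle\subseteq AB$.
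\end{lemma}
\begin{proof}
We have $YAB=AYB\subseteq AB$.
\end{proof}

\section{Generalized quadrangles with a diagonal group action}

From now on $N=H^k$ acts on $\cS$ as in Theorem \ref{diag}, not necessarily faithfully. Set $m=k-1$ and $Z=Z(H)$, and write $C(X)$ for $C_H(X)$. The coordinates of $g\in N$ are denoted by $g_i$. For $h\in H$, put $\hat h=(h,\ldots,h)$, and let $h^{[i]}$ be the element with $h$ in position $i$ and $1$ elsewhere. Define
\[
R_i=\{g\in N:g_i=1\},\qquad K_i=\{g\in N: g_j\in Z\text{ for all }j\ne i\}.
\]
Let $\alpha$ be the point with stabilizer $\hat H$, and let $\cL_\alpha$ be the set of lines through $\alpha$. We let $h\in H$ act on $\cS$ as $\hat h$. For $\ell\in\cL_\alpha$, let $N_\ell$ and $M_\ell$ be its stabilizers in $N$ and $H$ respectively. For $X\subseteq H$, let $\cS_X$ be the substructure fixed by $X$, with point set $\cP_X$.

\begin{lemma}\label{fixed}
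We have $v=|H|^m$, each $R_i$ is regular on the points, and $Z$ acts trivially. An element of $N$ fixes a point if and only if its coordinates are all conjugate in $H$. For $X\subseteq H$, the group $C(X)^k$ acts on $\cS_X$ and is transitive on $\cP_X$, and the stabilizer of $\alpha$ is its diagonal subgroup.
\end{lemma}
\begin{proof}
An element $x\in H$ fixes $\alpha^g$ if and only if $g_ixg_i^{-1}$ is independent of $i$. Taking $g_1=1$, we see that $\cP_X=\alpha^{C(X)^k}$. The other claims are immediate.
\end{proof}

\begin{lemma}\label{transl}
Let $u\in K_i\setminus\hat Z$. Then $\mathrm{fix}(u)=0$ and $d(u)\in\{0,v\}$. If $d(u)=v$, then $u$ fixes the line $\beta\beta^u$ for every point $\beta$. Moreover, for $\ell=\alpha\alpha^u$, the group $R_i\cap N_\ell$ is regular on $\ell$ and $C(u_i)\le M_\ell$.
\end{lemma}
\begin{proof}
Lemma \ref{fixed} gives $\mathrm{fix}(u)=0$. Every $N$-conjugate of $u$ is an $\hat H$-conjugate, so $d(u)\in\{0,v\}$. Suppose that $d(u)=v$. Take a third point $\gamma$ on the line $\beta\beta^u$. If $u$ moved this line, then $\gamma,\beta^u,\gamma^u$ would form a triangle. So $u$ fixes it. The group $R_i$ centralizes $u$, so an element of $R_i$ that maps $\alpha$ into $\ell$ fixes $\ell$. Finally, $C(u_i)$ fixes both $\alpha$ and $\alpha^u$.
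\end{proof}

In particular,
\begin{equation}\label{central}
\text{if } \ell\in\cL_\alpha \text{ contains a point }\alpha^u\ne\alpha\text{ with }u\in Z^k,\text{ then }M_\ell=H.
\end{equation}
So if $M_\ell\ne H$, then $N_\ell\cap Z^k=\hat Z$.

\begin{lemma}\label{full}
Let $\ell\in\cL_\alpha$, and suppose that $N_\ell$ meets $K_i\setminus Z^k$ for every $i$. Then $N_\ell\le M_\ell^k$ and $s+1=|N_\ell:\hat M_\ell|$.
\end{lemma}
\begin{proof}
By Lemma \ref{transl}, $N_\ell$ is transitive on $\ell$. Take $w\in N_\ell$ and $u\in N_\ell\cap(K_i\setminus Z^k)$, and put $h=w_i$. Then $u^{\hat h}=u^w\in N_\ell$. Hence $(\alpha^u)^{\hat h}$ is a point other than $\alpha$ on both $\ell$ and $\ell^h$, and so $h\in M_\ell$.
\end{proof}

\begin{lemma}\label{arith}
\leavevmode
\begin{enumerate}
\item[(i)] If a prime $p$ divides $|H|$, then $(s,t)\equiv\pm(1,-1)\pmod p$. In particular, $t\equiv1\pmod p$ for every prime $p$ dividing $s+1$.
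\item[(ii)] If some prime divisor of $|H|$ does not divide $s+1$, then $s+t$ divides $st+1$.
\item[(iii)] If $s+1$ is a power of $2$, then $t\equiv1\pmod4$. If $H$ is a $2$-group, then $t\equiv1\pmod{s+1}$.
\item[(iv)] For $\ell\in\cL_\alpha$, the orbit $\ell^N$ contains exactly $(s+1)|H|/|N_\ell|$ lines of $\cL_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in H$ have prime order $p$. Lemmas \ref{modular} and \ref{transl}, applied to $h^{[1]}$, give $p\mid s+t$. Since $p$ also divides $(s+1)(st+1)$, we obtain (i). If $p\nmid s+1$, then $h^{[1]}$ fixes no line, because it fixes no point. So $d(h^{[1]})=0$, and (ii) follows from Lemma \ref{basic}(iv).

If $H$ is a $2$-group, then $s+1$ divides $st+1$ and hence $t-1$. Suppose that $s+1$ is a power of $2$ and that $H$ is not a $2$-group. Then $t$ is odd by (i), and $s+t$ divides $s^2-1$ by (ii). If $t\equiv3\pmod4$, then $(s+t)/2$ is odd and so divides $(s-1)/2$, which is absurd. This proves (iii). Part (iv) follows by counting flags.
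\end{proof}

Let $\cX$ be the set of elements of $H\setminus Z$ that have prime power order and fix a line. Every element of $H\setminus Z$ has a noncentral power of prime power order.

\begin{lemma}\label{types}
Let $x\in\cX$. Then $\cS_x$ is a grid, a dual grid or a thick subquadrangle. If it is a grid, then $C(x)^k$ preserves both reguli.
\end{lemma}
\begin{proof}
By projecting $\alpha$ onto fixed lines, we see that each fixed line has a fixed point and that $\alpha$ is on a fixed line. By transitivity, all points of $\cS_x$ lie on the same positive number of fixed lines. Let $x$ be a $p$-element. By Lemma \ref{arith}(i), neither $s+1$ nor $t+1$ is congruent to $1$ modulo $p$. So Lemma \ref{basic}(iii) applies and gives the first claim.

Suppose that $\cS_x$ is a grid and that $C(x)^k$ interchanges its reguli. Then so does some $u=c^{[i]}$ with $c\in C(x)$. For a line $\lambda$ of the grid, the point $\lambda\cap\lambda^u$ is $\beta^u$ for some $\beta\in\lambda$. Thus $\lambda=\beta\beta^u$ is fixed by $u$, by Lemma \ref{transl}: a contradiction.
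\end{proof}

We call two distinct lines $\ell_1,\ell_2\in\cL_\alpha$ a \emph{grid pair with stabilizer $M$} if $M=M_{\ell_1}=M_{\ell_2}\ne Z$ and $\cS_x$ is a grid for every $x\in M\cap\cX$. By Lemma \ref{types}, we then have $C(h)\le M$ for all $h\in M\setminus Z$.

\begin{lemma}\label{pair}
Let $\ell_1,\ell_2$ be a grid pair with stabilizer $M$. Put $L_j=N_{\ell_j}\cap M^k$ and $a_j=|L_j:\hat M|$.
\begin{enumerate}
\item[(i)] The orbit $\alpha^{M^k}$ is a grid whose reguli are the $M^k$-orbits of $\ell_1$ and $\ell_2$. We have $|M|^m=a_1a_2$ and $M\ne H$.
\item[(ii)] Suppose that $g\in H$ interchanges $\ell_1$ and $\ell_2$. Then $C_M(g)=Z$, $M\cong Z\times Z$, $M/Z\cong Z$ and $s+1=|Z|^m$. Moreover, $g$ inverts $M/Z$, and $gM$ contains an involution.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $h\in M$ lies in $C(x)$ for some $x\in M\cap\cX$, and $C(x)^k\subseteq L_1L_2$ by Lemma \ref{types}. So $L_1L_2$ contains all the elements $h^{[i]}$, and Lemma \ref{product} gives $M^k=L_1L_2$. As $L_1\cap L_2=\hat M$, the orbit is a grid with $a_1a_2$ points. Since $a_1a_2\le(s+1)^2<v$, we have $M\ne H$.

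(ii) The element $g$ normalizes $M$ and $g\notin M$. So $C_M(g)=Z$, and hence $g^2\in Z$. Thus $g$ induces an involution of the grid that interchanges the reguli, and its fixed points in the grid form the orbit $\alpha^{Z^k}$. There is exactly one of them on each line. Therefore
\[
a_1=a_2=|Z|^m,\qquad M^k=L_jZ^k,\qquad L_j\cap Z^k=\hat Z .
\]
It follows that $L_j$ is normal in $M^k$, with quotient $Z^m$. So $\hat M$ is normal in $M^k$, which means that $M$ is abelian, and
\[
M^m\cong M^k/\hat M=L_1/\hat M\times L_2/\hat M\cong Z^m\times Z^m .
\]
Hence $M\cong Z\times Z$. Also $(M/Z)^m\cong M^k/\hat MZ^k\cong L_1/\hat M\cong Z^m$, so $M/Z\cong Z$. Since $M^k=L_1Z^k$, Lemma \ref{full} applies and gives $s+1=a_1=|Z|^m$.

For $y\in M$ we have $y^gy\in C_M(g)=Z$, so $g$ inverts $M/Z$. As $g$ interchanges the two direct factors $L_j/\hat M$, every element of $M^m$ fixed by $g$ has the form $l^gl$. So $g^{-2}=y^gy$ for some $y\in M$, and then $(gy)^2=1$.
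\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{diag}}

We prove Theorem \ref{diag} by induction on $|H|$, with $k$ fixed. If $H$ is abelian, then the theorem follows from Lemma \ref{abelian} applied to $R_1$. So let $H$ be a counterexample of least order; it is nonabelian. Suppose that $x\in H\setminus Z$ and that $\cS_x$ is a thick subquadrangle. By Lemma \ref{fixed}, the inductive hypothesis applies to $C(x)$, which has nontrivial center and so is not a Frobenius group. With Lemma \ref{abelian} and Corollary \ref{sub}, we obtain:
\begin{equation}\label{thick}
\begin{gathered}
C(x)\text{ is an elementary abelian $2$-group, }\cS_x\text{ has order }(q-1,q+1),\\
q^3=|C(x)|^m,\qquad q\ge4,\qquad s+1\ge q^2 .
\end{gathered}
\end{equation}

\subsection{The case $k=2$}

\begin{lemma}\label{two}
We have $k\ge3$.
\end{lemma}
\begin{proof}
Suppose that $k=2$. Identify the points with $H$ so that $\alpha=1$ and $N$ acts by left and right multiplications. By Lemma \ref{transl}, the lines through $1$ are subgroups of $H$, which we call \emph{members}; compare \cite{BPP0,DF}. They generate $H$, they are permuted by conjugation, and their cosets are lines.

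Let $A,B$ be distinct members, and suppose that $a\in A\setminus\{1\}$ normalizes $B$. For $b\in B$, the points $ab$ and $ba$ lie on the line $aB=Ba$ and are collinear with $b\notin aB$. So $ab=ba$. Then $B$ fixes the points $1$ and $a$ under conjugation, so it normalizes $A$, and by the same argument it centralizes $A$. In this case we call $A$ and $B$ \emph{partners}. Every member $A$ has a partner: an element of $A$ of prime order $p$ normalizes one of the other $t$ members, because $t\equiv1\pmod p$.

Suppose that $A$ has two partners and that $a\in A\setminus Z$. Then $\cS_a$ has at least three lines on each point, and it contains all the points of the two partners. So it is a thick subquadrangle of order $(s,t')$, contrary to \eqref{thick}. Hence a member with two partners is central. As $H$ is nonabelian, it follows that at most one member is central.

Let $B$ be a noncentral member, $A$ its unique partner, and $b\in B\setminus\{1\}$. The lines fixed by $b$ through a point $a\in A$ are $A$ and $Ba$. Projecting onto $A$, we obtain $C(b)\le BA$, and $BA$ is a group of order $(s+1)^2$. So $|b^H|$ is a multiple of $J=(st+1)/(s+1)$. The number of such elements $b$ is $st$ or $s(t+1)$. Since $J>1$ is coprime to $st$, it divides $t+1$. Then $st+1$ divides $(s+1)(t+1)$ and hence $s+t$, which is impossible.
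\end{proof}

\subsection{Fixed substructures that are not grids}

From now on $m\ge2$, and $H$ is neither abelian nor a Frobenius group. In particular, no involution of $H$ has a centralizer of order $2$.

\begin{lemma}\label{nongrid}
Let $x\in\cX$ and $C=C(x)$. If $\cS_x$ is not a grid, then $C$ is an elementary abelian $2$-group of order at least $4$. If $\cS_x$ is a dual grid, then $C=Z\times\langle x\rangle$, and $x$ inverts an element of $H$ whose order is an odd prime dividing $s+1$. In all cases $C$ fixes every line of $\cL_\alpha$ fixed by $x$.
\end{lemma}
\begin{proof}
The last claim follows from Lemma \ref{types} if $\cS_x$ is a grid. Otherwise it follows from the first claim, since an abelian $C$ fixes $\cP_x$ pointwise. By \eqref{thick}, we may therefore assume that $\cS_x$ is a dual grid.

Let $\varepsilon:C^k\to\{\pm1\}$ be the action on its two parts, so that $\alpha^w\sim\alpha$ if and only if $\varepsilon(w)=-1$. Choose $i$ such that $A=\{c\in C:\varepsilon(c^{[i]})=1\}$ has index $2$ in $C$. Let $c\in C\setminus A$ and $\ell=\alpha\alpha^{c^{[i]}}$. By Lemma \ref{transl}, $c^{[i]}$ fixes $\ell$. It therefore interchanges the two points of $\cP_x$ on $\ell$, and so $c^2=1$. As this holds for every $c\in C\setminus A$, such elements invert $A$. It follows that $x$ is an involution. Thus $|C|\ge4$, and $s$ is odd by Lemma \ref{arith}(i).

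The group $L=R_i\cap N_\ell$ is regular on $\ell$ and is normalized by $\hat x$ and $\hat c$. Since $x$ fixes two points of $\ell$, we have $C_L(\hat x)=\langle c^*\rangle$, where $c^*=\hat c\,c^{[i]}$.

Suppose that $4\mid s+1$, and let $P$ be an $\hat x$-invariant Sylow $2$-subgroup of $L$. Then $c^*\in P$, and $\hat x$ fixes a nontrivial element $y\langle c^*\rangle$ of $N_P(\langle c^*\rangle)/\langle c^*\rangle$. This gives $\hat x^y=\hat xc^*$, so $x$ and $xc$ are conjugate in $H$. But exactly one of $x^{[i]}$ and $(xc)^{[i]}$ maps $\alpha$ to a collinear point: a contradiction.

Hence $L$ has a normal subgroup $O$ of odd order $(s+1)/2>1$, and $\hat x$ inverts $O$. A nontrivial coordinate of an element of prime order in $O$ is the required element inverted by $x$.

Now take $c\ne x$, and let $V=\langle x,c\rangle$. Half of the $|C(V)|^m\ge16$ points of $\cP_V$ are collinear with $\alpha$, on distinct lines. So if $e\in\{c,xc\}$ is not central in $H$, then $\cS_e$ is a dual grid or is thick. In both cases the number of points of $\ell$ fixed by $e$ is a power of $2$, so $\hat e$ inverts $O$. The elements $\hat x$, $\hat c$ and $\hat x\hat c$ cannot all invert $O$. Therefore $c\in Z\cup xZ$. Since $C\setminus A$ generates $C$ and consists of involutions, $C=Z\times\langle x\rangle$ is elementary abelian.
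\end{proof}

\begin{lemma}\label{twolines}
If $H$ fixes two lines $\ell_1,\ell_2\in\cL_\alpha$, then $st+1\le2^m(s+1)$.
\end{lemma}
\begin{proof}
Let $Y$ be the union of the groups $C(x)$ with $x\in\cX$ and $\cS_x$ a grid, and put $K=\langle Z,Y\rangle$. By Lemma \ref{nongrid}, every element of $H\setminus K$ is an involution, and so inverts $K$. If $|H:K|>2$, then $H$ has exponent $2$, which is false. So $|H:K|\le2$. It follows that $K\ne Z$, so $Y$ is nonempty and $K=\langle Y\rangle$. By Lemmas \ref{types} and \ref{product}, $K^k\subseteq N_{\ell_1}N_{\ell_2}$. Both of these stabilizers contain $\hat H$ with index at most $s+1$. Hence $|K|^m\le(s+1)^2$ and $v\le2^m(s+1)^2$.
\end{proof}

\begin{lemma}\label{nodual}
There is no $x\in\cX$ such that $\cS_x$ is a dual grid.
\end{lemma}
\begin{proof}
Suppose that there is. By Lemma \ref{nongrid}, $Z$ is a nontrivial $2$-group and $x$ inverts an element $y$ of odd prime order $p\mid s+1$. As $t+1\equiv2\pmod p$, we have $y\in\cX$, and $\cS_y$ is a grid by Lemma \ref{nongrid}. The involution $x$ acts on this grid. Its fixed points there form $\alpha^{Z^k}$, because $C(x)\cap C(y)=Z$.

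If $x$ interchanges the reguli, then $|C(y)|^m=|Z|^{2m}$ is a power of $2$, which is absurd. So $\alpha^{Z^k}$ is a product set $I'\times J'$. Each line of $\cS_x$ has two points, so $|I'|,|J'|\le2$. Therefore $m=|Z|=|I'|=|J'|=2$. By \eqref{central}, $H$ fixes both lines of $\cS_y$ through $\alpha$, and Lemma \ref{twolines} gives $st+1\le4(s+1)$. But $\cS_x$ has $4^2/2=8$ lines through $\alpha$, so $t\ge7$: a contradiction.
\end{proof}

\begin{lemma}\label{nothick}
For every $x\in\cX$, the substructure $\cS_x$ is a grid.
\end{lemma}
\begin{proof}
Suppose to the contrary that $\cS_x$ is thick. Put $E=C(x)$, and let $q$ be as in \eqref{thick}. Then $Z\le E$ is a $2$-group, and since $|E|\ge4$,
\begin{equation}\label{big}
s+1\ge q^2>2^m .
\end{equation}
As $x$ is an involution, $d(x)$ is the number of nonfixed points on fixed lines. Thus $\mathrm{fix}(x)=q^3$ and $d(x)=(s+1-q)q^2(q+2)$. If an odd prime $p$ divides $s+1$, then $t\equiv1\pmod p$, and Lemma \ref{basic}(iv) gives $-q^4\equiv0\pmod p$, which is false. So $s+1$ is a power of $2$, and $t\equiv1\pmod4$.

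Let $y\in H$ have odd prime order $r$. Then $r\mid t+1$ by Lemma \ref{arith}(i), so $\cS_y$ is not a grid. By Lemma \ref{nongrid}, $y$ fixes no line. An element of odd prime order in $N$ that fixes a line fixes a point on it, and so is conjugate to some $\hat y$. It follows that every $N_\ell$ is a $2$-group.

If $H$ fixes a line of $\cL_\alpha$, then $H$ is a $2$-group, and it fixes a second one because $t+1$ is even. Also $t\ge s+2$ by Lemma \ref{arith}(iii), so Lemma \ref{twolines} gives $s+1\le2^m$. This contradicts \eqref{big}. Hence $M_\ell\ne H$ and $N_\ell\cap Z^k=\hat Z$ for all $\ell\in\cL_\alpha$.

Since $4\nmid t+1$, Lemma \ref{arith}(iv) allows us to choose $\ell\in\cL_\alpha$ such that neither $(s+1)|H|/|N_\ell|$ nor $|H:M_\ell|$ is divisible by $4$. Write $L=N_\ell$ and $M=M_\ell$, and let $P\ge M$ be a Sylow $2$-subgroup of $H$. Replacing $x$ by a conjugate, we assume that $E\le P$. We have $|P:M|\le2$ and
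\begin{equation}\label{orbit}
|L:\hat M|\ge\tfrac12(s+1)|P:M| .
\end{equation}

First suppose that $M=Z$. Then $|P:Z|=2$ and $|L:\hat Z|=s+1$. The group $L/\hat Z$ embeds in a product of $k$ conjugates of $P/Z$. It is a proper subgroup of this product, since an element $u\in L\cap(K_1\setminus Z^k)$ would give $u_1\in M\setminus Z$ by Lemma \ref{transl}. So $s+1\le2^m$, contrary to \eqref{big}.

Thus $M\ne Z$, and $C(h)\le M$ for all $h\in M\setminus Z$ by Lemma \ref{nongrid}. The orbit $\alpha^L$ has even length, so $M$ fixes a second point in it. This point is $\alpha^w$ with $w\in C(M)^k=Z(M)^k$. By \eqref{central} there is $y\in Z(M)\setminus Z$, and then $C(y)=M$. There are two cases.

(1) Suppose that $\cS_y$ is thick. We may then take $x=y$, so that $M=E$. The group $L_0=L\cap E^k$ centralizes $\hat x$, so $|L_0:\hat E|\le q$. Each projection of $L$ to a coordinate is a $2$-group containing $E$ with index at most $|P:E|$. If $P=E$, then $L=L_0$. Otherwise, let $w\in L$. If $w_j\notin E$, then $[x,w_j]$ is a nontrivial element of $C_E(w_j)=Z$. So $[\hat x,w]\in L\cap Z^k=\hat Z$, and either all or none of the coordinates of $w$ lie in $E$. Hence $|L:L_0|\le2$. In both cases \eqref{orbit} gives $s+1\le2q$, contrary to $s+1\ge q^2\ge4q$.

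(2) Suppose that $\cS_y$ is a grid, with lines $\ell,\ell'$ through $\alpha$. For $h\in M\setminus Z$ we have $\cP_h\subseteq\cP_y$, so $\cS_h$ is a grid. Therefore $x\in P\setminus M$. It follows that $x$ normalizes $M$ and interchanges $\ell$ and $\ell'$, and that these lines form a grid pair with stabilizer $M$. By Lemma \ref{pair}(ii), $M$ is elementary abelian, $|M:Z|=|Z|$ and $s+1=|Z|^m$. Since $[M,x]\le Z$, the group $M/Z$ permutes the $q+2$ lines of $\cS_x$ through $\alpha$. None of these is $\ell$ or $\ell'$, so the action is semiregular. As $q+2\equiv2\pmod4$, we get $|Z|=2$ and $s+1=2^m$. This contradicts \eqref{big} and completes the proof.
\end{proof}

\subsection{The stabilizer of a grid pair}

By Lemmas \ref{types} and \ref{nothick}, each element of $H\setminus Z$ fixes either no line or exactly two lines of $\cL_\alpha$. In particular, the stabilizers of two different grid pairs intersect in $Z$.

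\begin{lemma}\label{exist}
Every line $\ell\in\cL_\alpha$ with $M_\ell\ne Z$ belongs to a grid pair, and such a line exists.
\end{lemma}
\begin{proof}
Let $\gamma=|M_\ell:Z|>1$. Each nonidentity element of $M_\ell/Z$ fixes exactly one line of $\cL_\alpha\setminus\{\ell\}$. If the nonregular orbits on this set have lengths $n_1,\ldots,n_r$, then $\sum_j(\gamma-n_j)=\gamma-1$. Each summand is at least $\gamma/2$, so $r=n_1=1$. Thus $M_\ell$ fixes a second line $\ell'$, and by symmetry $M_{\ell'}=M_\ell$. This proves the first claim.

Suppose that $M_\ell=Z$ for all $\ell\in\cL_\alpha$. Then $|H:Z|$ divides $t+1$, and $N_\ell\cap Z^k=\hat Z$ for all $\ell$. Let $p$ be an odd prime divisor of $s+1$ if there is one, and let $p=2$ otherwise. By Lemma \ref{arith}, we have $p\nmid t+1$ in the first case and $t\equiv1\pmod4$ in the second. In both cases Lemma \ref{arith}(iv) gives a line $\ell$ with $|N_\ell|_p>|H|_p$. So a Sylow $p$-subgroup $P$ of $H$ is not central.

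It follows that $p=2$ and $|P:P\cap Z|=2$. Then $P$ is abelian. The odd order group $N_H(P)/C(P)$ centralizes $P\cap Z$ and $P/(P\cap Z)$, so it is trivial. Hence no two distinct elements of $P$ are conjugate in $H$. Take $g\in P\setminus Z$ and an involution $e\in P$. By Lemma \ref{fixed}, neither $e^{[1]}$ nor $\hat ge^{[1]}$ fixes a point. So $g$ fixes a line of $\cL_\alpha$ by Lemma \ref{parity}: a contradiction.
\end{proof}

By Lemmas \ref{pair}(i) and \ref{exist}, $H$ fixes no line of $\cL_\alpha$. So $N_\ell\cap Z^k=\hat Z$ for all $\ell\in\cL_\alpha$.

\begin{lemma}\label{frob}
For every grid pair, some element of $H$ interchanges its two lines.
\end{lemma}
\begin{proof}
Suppose that this fails for the grid pair $\ell_1,\ell_2$ with stabilizer $M$. Then $M\cap M^g=Z$ for all $g\in H\setminus M$, so $H/Z$ is a Frobenius group with complement $M/Z$. In particular, $Z\ne1$.

Let $A/Z$ be a maximal abelian subgroup of $M/Z$. It is cyclic, so $A$ is abelian and $C(A)=A$. The points $\alpha^{A^k}$ fixed by $A$ form a product set in the grid of Lemma \ref{pair}(i). Identifying $A^k/\hat A$ with $A^m$, we obtain
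\[
A^m=A_1\times A_2,\qquad A_j=(N_{\ell_j}\cap A^k)/\hat A,\qquad A_j\cap Z^m=1 .
\]
Let $p$ be a prime divisor of $|Z|$, and let $\Omega(\cdot)$ denote the subgroup of elements of order dividing $p$. Each $\Omega(A_j)$ embeds in $(\Omega(A)/\Omega(Z))^m$, and $|\Omega(A):\Omega(Z)|\le p$. Comparing orders, we find that $|\Omega(Z)|=p$ and $|\Omega(A)|=p^2$, and that both embeddings are surjective. Thus $Z$ is cyclic and $p$ divides $|M:Z|$. Moreover, for all $i$ and $j$, the group $N_{\ell_j}\cap K_i$ contains an element of order $p$ modulo $Z^k$. By Lemmas \ref{full} and \ref{pair}(i),
\begin{equation}\label{square}
(s+1)^2=|M|^m .
\end{equation}
The order of the Frobenius kernel is coprime to $|M:Z|$ and hence to $|Z|$. So $H=F\rtimes M$ for some $F\ne1$, and for $h\in M\setminus Z$ the coset $hF$ consists of the $F$-conjugates of $h$.

We claim that $u^2\in Z^k$ for every $u\in N_{\ell_1}\cap K_i$. Suppose not. We have $u_i\in M$ by Lemma \ref{transl}. Take $y\in F\setminus\{1\}$ and put $u'=u^{\hat y}$. Then $uu'$ is an $\hat F$-conjugate of $u^2$. So the points $\alpha$, $\alpha^{u'}$ and $\alpha^{uu'}$ are distinct and pairwise collinear, and they lie on one line. This line is both $\ell_1^y$ and $\ell_1^{u'}$. Since $u'$ fixes $\ell_1^y$, we get $\ell_1^y=\ell_1$, which is false. This proves the claim.

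The claim shows that $p=2$, so $Z$ is a cyclic $2$-group. Suppose that $|Z|\ge4$, and let $B$ be the subgroup of elements of $\Omega(A)$ that are squares in $A$. Then $\Omega(Z)\le B$ and $B^m=(B^m\cap A_1)\times(B^m\cap A_2)$, so $B\ne\Omega(Z)$. Hence $B=\Omega(A)$, and $A_1$ contains a subgroup $\mathrm C_4^m$. This subgroup maps onto the elements of order dividing $4$ in $(A/Z)^m$. So $N_{\ell_1}\cap K_i$ contains an element of order $4$ modulo $Z^k$, contrary to the claim. Therefore $|Z|=2$.

Put $f=|F|$. From \eqref{square} and $v<(s+1)^4$ we get $f<|M|=2|M:Z|$. Since $|M:Z|$ divides $f-1$, it equals $f-1$. So $M$ is transitive on $F\setminus\{1\}$, and $f$ is a power of a prime $r$. This prime is odd, because $|M:Z|$ is even. We now have
\[
(s+1)^2=(2f-2)^m,\qquad st+1=(s+1)f^m .
\]
The second equation gives $t-1=(s+1)\tau$ for an integer $\tau$ with $s\tau+1=f^m$. As $r\nmid s+1$, Lemma \ref{arith}(ii) shows that $s+t=(s+1)(\tau+1)$ divides $st+1$. So $b=\tau+1$ is a power of $r$. Since $b-1$ divides $f^m-1$, we have $f^m=b^n$ and $s=1+b+\cdots+b^{n-1}$ for some integer $n$. Both $s$ and $b$ are odd and $s>1$, so $n\ge3$. Then $s+1>b^{n-1}\ge f^{2m/3}$, that is, $(2f-2)^3>f^4$. This fails for $f=3,5,7$ and for all $f\ge8$.
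\end{proof}

\begin{lemma}\label{final}
There is no grid pair.
\end{lemma}
\begin{proof}
Suppose that there is one, with stabilizer $M$. Put $z=|Z|$ and $\bar H=H/Z$, and use bars for images in $\bar H$. By Lemma \ref{frob}, Lemma \ref{pair}(ii) applies to every grid pair. In particular, $s+1=z^m$, $|M|=z^2$ and $|N_H(M):M|=2$. As $|H|$ is even, $s$ is odd and $z$ is even. Since $|M|^m=(s+1)^2$ divides $v$, we have $t\equiv1\pmod{s+1}$, and so $t\equiv1\pmod4$. From $v<(s+1)^4$ we obtain
\begin{equation}\label{small}
|\bar H|<z^3 .
\end{equation}

Choose an involution $g\in N_H(M)\setminus M$. Lemma \ref{parity}, with $w=g^{[1]}$, shows that $g$ lies in the stabilizer $M'\ne M$ of another grid pair. The elements of order at most $2$ in $\bar M$ centralize $\bar g$, so they permute the two lines fixed by $g$. They do so faithfully, because $M\cap M'=Z$. Hence the abelian group $\bar M$ has a unique involution $\bar x$. Likewise $\bar g$ is the unique involution of $\bar M'\cong\bar M$. The centralizer of $\bar x$ in $\bar H$ is $\bar M\langle\bar g\rangle$. It has order $2z$ and dihedral Sylow $2$-subgroups.

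Let $c$ be the number of conjugacy classes of stabilizers of grid pairs. Each class corresponds to one $H$-orbit of length $|\bar H|/z$ on $\cL_\alpha$, and the other orbits have length $|\bar H|$. So $t+1=(c+bz)|\bar H|/z$ for some integer $b$. As $t+1\equiv2\pmod4$ and $|\bar H|/z$ is even, $c$ is odd and $\bar M\langle\bar g\rangle$ contains a Sylow $2$-subgroup of $\bar H$.

If $z=2$, then \eqref{small} gives $|\bar H|=4$. Then $\bar M$ and $\bar M'$ are not conjugate, so $c=3$ and $H$ is a union of three four-groups. This is impossible, since $H$ is nonabelian. Hence $z\ge4$. Each class covers $|\bar H|(z-1)/(2z)$ nonidentity elements of $\bar H$, so $c\le2$, and thus $c=1$. It follows that $\bar M$ is not normal in $\bar H$ and that $\bar g$ is conjugate to $\bar x$.

All three involutions of $V=\langle\bar x,\bar g\rangle$ are conjugate. If $4\mid z$, then an element of order $4$ in $\bar M$ conjugates $\bar g$ to $\bar g\bar x$. Otherwise $V$ is a Sylow $2$-subgroup of $\bar H$, and Burnside's fusion theorem applies.

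Suppose that $\bar H$ has a minimal normal subgroup $O$ of odd order. It is abelian by the odd order theorem \cite{FT}. Some involution of $V$, and hence $\bar x$, centralizes a nonidentity element of $O$. This element lies in $\bar M$, so $O$ normalizes $\bar M$ and therefore lies in $\bar M$. Then $O\le\bar M\cap\bar M'=1$: a contradiction.

We can now apply Lemma \ref{GW}. The group $\bar H$ is not a $2$-group, since $\bar H\ne\bar M\langle\bar g\rangle$. If $\bar H\cong\mathrm A_7$, then $2z=24$, contrary to \eqref{small}. So $H_0=\PSL(2,q)\le\bar H\le\mathrm{P\Gamma L}(2,q)$, where $q\equiv\epsilon\pmod4$ and $\epsilon=\pm1$.

We have $\bar x\in H_0$: either $\bar x$ is the only central involution of a Sylow $2$-subgroup, or all involutions of $\bar H$ are conjugate. The group $H_0$ has one class of involutions, with centralizers of order $q-\epsilon$. So the abelian group $\bar H/H_0$ is an image of $\bar M\langle\bar g\rangle$, which is generated by involutions. It is therefore a $2$-group, and so a quotient of a dihedral $2$-group by a noncyclic subgroup. Thus $e=|\bar H:H_0|\le2$, and
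\[
2z=e(q-\epsilon),\qquad |\bar H|=zq(q+\epsilon).
\]
Now \eqref{small} forces $e=2$ and $\epsilon=-1$, so $z=q+1$. Then $q$ divides $z^m-1=s$. But $q$ also divides $v$, which is coprime to $s$. This contradiction completes the proof.
\end{proof}

Lemma \ref{two} excludes a minimal counterexample with $k=2$. For $k\ge3$, Lemma \ref{exist} produces a grid pair and Lemma \ref{final} shows that there is none. This proves Theorem \ref{diag}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ has type SD, CD, HS or HC. Then its socle is transitive on the points and is isomorphic to $T^{kr}$, where $T$ is a nonabelian simple group, $k\ge2$ and $r\ge1$. A point stabilizer in the socle is a product of $r$ full diagonal subgroups, each involving $k$ of the simple factors \cite{Praeger}. After identifying the factors suitably, the socle is $H^k$ with $H=T^r$, and the point stabilizer is $\hat H$. The group $H$ is nonabelian. It is not a Frobenius group, since each of its normal subgroups is a direct factor. This contradicts Theorem \ref{diag}.
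\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGMRS} J. Bamberg, M. Giudici, J. Morris, G. F. Royle, P. Spiga, Generalised quadrangles with a group of automorphisms acting primitively on points and lines, J. Combin. Theory Ser. A 119 (2012), 1479--1499.
\bibitem{BPP0} J. Bamberg, T. Popiel, C. E. Praeger, Point-primitive, line-transitive generalised quadrangles of holomorph type, J. Group Theory 20 (2017), 269--287.
\bibitem{BPP} J. Bamberg, T. Popiel, C. E. Praeger, Simple groups, product actions, and generalised quadrangles, Nagoya Math. J. 234 (2019), 87--126.
\bibitem{BFL} T. C. Burness, T. Feng, J. Lu, Primitive flag-transitive generalized quadrangles, arXiv:2610.38819.
\bibitem{DT} S. De Winter, K. Thas, Generalized quadrangles with an abelian Singer group, Des. Codes Cryptogr. 39 (2006), 81--87.
\bibitem{DF} W. Di, T. Feng, On the multipliers of a Singer quadrangle, arXiv:2605.08654.
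\bibitem{FT} W. Feit, J. G. Thompson, Solvability of groups of odd order, Pacific J. Math. 13 (1963), 775--1029.
\bibitem{FL} T. Feng, J. Lu, On finite generalized quadrangles with $\PSL(2,q)$ as an automorphism group, Des. Codes Cryptogr. 91 (2023).
\bibitem{Gor} D. Gorenstein, Finite Groups, Harper and Row, New York, 1968.
\bibitem{GW} D. Gorenstein, J. H. Walter, The characterization of finite groups with dihedral Sylow $2$-subgroups I--III, J. Algebra 2 (1965).
\bibitem{NS} S. R. Nelson, E. Swartz, Nonabelian partial difference sets constructed from abelian techniques, preprint.
\bibitem{PT} S. E. Payne, J. A. Thas, Finite Generalized Quadrangles, second edition, European Mathematical Society, Z\"urich, 2009.
\bibitem{Praeger} C. E. Praeger, Finite quasiprimitive graphs, in: Surveys in Combinatorics 1997, London Math. Soc. Lecture Note Ser. 241, Cambridge University Press, 1997, 65--85.
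\end{thebibliography}

\end{document}
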